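\documentclass[12pt]{article}

\usepackage{bm, amsmath, amsthm, amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}

\title{Derivatives of Kac Polynomials Via Spaces of Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Helleloid and Rodriguez-Villegas proved that every derivative at $q=1$
of the Kac polynomial of a quiver depends polynomially on the edge
multiplicities, and they expressed its terms of highest degree through
numbers of connected graphs. We give a short and elementary proof of
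their full theorem that does not use Hua's formula. We sort
representations by the spaces of matrices that their arrows span, and
count these spaces modulo a prime dividing $q-1$. Graphs appear as the
spaces stable under diagonal conjugation, and they are connected because
the representations are indecomposable.
\end{abstract}

\section{Introduction}
\label{introsec}

Fix a nonzero vector $\bm{\alpha}=(\alpha_1,\dots,\alpha_n)\in\N^n$.
Given non-negative integers $\bm{g}=(g_{ij})_{1\le i\le j\le n}$,
consider a quiver $\Gamma$ with vertices $v_1,\dots,v_n$ in which $v_i$
and $v_j$ are joined by $g_{ij}$ edges. Let $A_\Gamma(\bm{\alpha},q)$
count, up to isomorphism, its absolutely indecomposable
$\F_q$-representations of dimension vector $\bm{\alpha}$. By a theorem
of Kac~\cite{kac}, this is a polynomial in $q$ determined by
$\bm{\alpha}$ and $\bm{g}$. We may therefore form
\[
A_{\Gamma,s}(\bm{\alpha},q):=\frac{d^s}{dq^s}\,A_\Gamma(\bm{\alpha},q)
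\]
and ask how its value at $q=1$ varies with $\bm{g}$.

Helleloid and Rodriguez-Villegas~\cite[Theorems 6.3 and 7.1]{HRV} showed
that $A_{\Gamma,s}(\bm{\alpha},1)$ is a polynomial in $\bm{g}$ of degree
$s+\alpha_1+\cdots+\alpha_n-1$, and they found its top homogeneous
component $A^*_{\Gamma,s}(\bm{\alpha},1)$ in terms of connected graphs.
Their proof deforms Hua's formula~\cite{hua}, identifies a limit of the
deformation by a multivariate exponential formula, passes to a
Mahler-type expansion, and analyzes the derivatives of $q$-binomial
coefficients. They point out that it leaves the presence of connected
graphs unexplained.

We reprove their result, as Theorem~\ref{mainthm}, by counting
representations directly. Beyond textbook facts we use only Kac's
theorem, which is already needed to state the problem. There are three
steps. In Section~\ref{spansec} we group representations by the spaces
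of matrices spanned by their arrows. This isolates the dependence on
$\bm{g}$ and leaves weighted counts $N_{\bm{k}}(q)$ of such spaces. In
Section~\ref{graphsec} a fixed point argument shows that $N_{\bm{k}}(1)$
is a number $D_{\bm{k}}$ of connected directed graphs. In
Section~\ref{derivativesec} one substitution handles all derivatives at
once and gives
\begin{equation}
\label{master}
\sum_{s\ge0}\frac{A^*_{\Gamma,s}(\bm{\alpha},1)}{s!}
=\frac{1}{\alpha_1!\cdots\alpha_n!}\sum_{\bm{k}}D_{\bm{k}}
\prod_{i\le j}(e^{g_{ij}}-1)^{k_{ij}}.
\end{equation}
The formulas of~\cite{HRV} are the coefficients of this identity.

For an example, take the quiver $S_g$ with one vertex and $g$ loops, and
let $\alpha=2$. Here $N_k(q)$ is a weighted count of the absolutely
indecomposable $k$-dimensional spaces of $2\times2$ matrices. Its values
can be found from Proposition~\ref{spanprop} and the known formula
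$A_{S_g}(2,q)=q^{2g-1}(q^{2g}-1)/(q^2-1)$:
\[
\begin{array}{|c|c|c|c|c|}
\hline
 & k=1 & k=2 & k=3 & k=4\\
\hline
\rule{0mm}{5mm} N_k(q) & q^3+q^2 & q^4+q^3+2q^2+q & q^3+q^2+q+1 & 1\\
N_k(1) & 2 & 5 & 4 & 1\\
\hline
\end{array}
\]
On two labeled vertices there are four possible arcs, two of which are
loops. So there are $\binom4k-\binom2k$ connected directed graphs with
$k$ arcs, in agreement with the last row.

The closest precedent for the first step is the work of
Reineke~\cite{rei}. He relates generating subspaces of matrix rings to
absolutely irreducible representations of free algebras, deduces that
these subspaces are counted by polynomials, and recognizes the
polynomials as Mahler-type coefficients. Proposition~\ref{spanprop} is
the counterpart for indecomposable representations. Links between the
connectivity of a graph and the decomposability of an associated family
of matrices, of the kind in Lemma~\ref{connlem}, occur in
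Kosyak~\cite{kos} and Qiao~\cite{qiao}; see also the study of spaces
spanned by matrix units in~\cite{LQWWZ}.

The case $s=0$ has been approached in other ways. Franzen and
Weist~\cite{FW} express $A_\Gamma(\bm{\alpha},1)$ through covering
quivers, also by taking fixed points; their torus rescales the arrows,
and they work with the cohomology of quiver varieties. For $S_g$,
Kinser~\cite{kin} matches the leading term from~\cite{HRV} with a count
of tree modules, and Rodriguez-Villegas~\cite{RV} sketches a proof of a
closed formula for $A_{S_g}(\alpha,1)$. We know of no earlier proof for
arbitrary $\Gamma$, $\bm{\alpha}$ and $s$ other than the original one.

\section{Kac's Theorem and Indecomposability}
\label{kacsec}

The one result that we quote concerns a single quiver at a time.

\begin{thm}[{Kac~\cite[\S1.15]{kac}}]
\label{kacthm}
There is a polynomial with integer coefficients whose value at every
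prime power $q$ is $A_\Gamma(\bm{\alpha},q)$. It is the same for all
orientations of $\Gamma$.
\end{thm}

Throughout, $\bm{k}$, $\bm{\ell}$ and $\bm{p}$ are vectors of
non-negative integers indexed, like $\bm{g}$, by the pairs $i\le j$. For
any vector of non-negative integers, $|\bm{k}|$ is the sum of the entries
and $\bm{k}!$ is the product of their factorials. We put
$\bm{g}^{\bm{k}}:=\prod_{i\le j}g_{ij}^{k_{ij}}$ and compare vectors
entry by entry.

Choose disjoint sets $V_1,\dots,V_n$ with $|V_i|=\alpha_i$, and let $V$
be their union. All matrices have their rows and columns indexed by $V$.
Let $M_{ij}$ be the $\F_q$-span of the matrix units $E_{ab}$ with
$(a,b)\in V_i\times V_j$. Direct the edges of $\Gamma$ from $v_j$ to
$v_i$ for $i\le j$. A representation $x$ of dimension vector
$\bm{\alpha}$ then consists of $g_{ij}$ matrices in $M_{ij}$ for each
$i\le j$, that is, of linear maps
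\[
x_{ij}:\F_q^{g_{ij}}\to M_{ij}.
\]
Its endomorphisms are the block diagonal matrices that commute with the
image of every $x_{ij}$. The isomorphism classes are the orbits of
$\GL_{\bm{\alpha}}:=\prod_i\GL_{\alpha_i}(\F_q)$ acting by conjugation.
The usual formula for the order of a general linear group gives
\[
|\GL_{\bm{\alpha}}|=(q-1)^{|\bm{\alpha}|}\,\gamma(q),\qquad
\gamma(q):=\prod_{i=1}^n\prod_{h=0}^{\alpha_i-1}q^h(1+q+\cdots+q^h),
\]
and we note that $\gamma(1)=\bm{\alpha}!$. The next lemma is standard.

\begin{lem}
\label{autlem}
A representation $x$ is absolutely indecomposable if and only if each of
its endomorphisms over $\overline{\F}_q$ has only one eigenvalue. In
that case $|\Aut(x)|=(q-1)\,q^{\dim\End(x)-1}$.
\end{lem}

\begin{proof}
Over $\overline{\F}_q$, the generalized eigenspaces of an endomorphism
decompose $x$, while the projection onto a proper nonzero summand has two
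eigenvalues. This gives the equivalence. If $f\in\End(x)$ has only one
eigenvalue, that eigenvalue is fixed by Frobenius and lies in $\F_q$.
Hence exactly $q-1$ of the $q$ elements of the coset $f+\F_q I$ are
invertible.
\end{proof}

\section{An Expansion of $A_\Gamma(\bm{\alpha},q)$ over Spaces of Matrices}
\label{spansec}

A \emph{system of type $\bm{k}$} is a tuple $W=(W_{ij})_{i\le j}$ of
subspaces $W_{ij}\subseteq M_{ij}$ with $\dim W_{ij}=k_{ij}$. Let
$\End(W)$ be the algebra of block diagonal matrices that commute with all
elements of all the $W_{ij}$. Call $W$ \emph{absolutely indecomposable}
if each such matrix over $\overline{\F}_q$ has only one eigenvalue. Set
\[
N_{\bm{k}}(q):=\sum_W q^{\dim\End(W)-1},
\]
where $W$ runs over the absolutely indecomposable systems of type
$\bm{k}$. This number does not involve $\bm{g}$, and it is zero unless
$k_{ij}\le\alpha_i\alpha_j$ for all $i\le j$.

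\begin{prop}
\label{spanprop}
Each $N_{\bm{k}}(q)$ is given by a polynomial in $\Z[q]$, and for every
$\bm{g}$,
\begin{equation}
\label{expansion}
(q-1)^{|\bm{\alpha}|-1}\,\gamma(q)\,A_\Gamma(\bm{\alpha},q)
=\sum_{\bm{k}}N_{\bm{k}}(q)\prod_{i\le j}\prod_{h=0}^{k_{ij}-1}
\left(q^{g_{ij}}-q^h\right).
\end{equation}
\end{prop}

\begin{proof}
By the orbit-stabilizer theorem,
$|\GL_{\bm{\alpha}}|\,A_\Gamma(\bm{\alpha},q)=\sum_x|\Aut(x)|$, summed
over all absolutely indecomposable $x$. Group the terms by the system $W$
formed by the images of the $x_{ij}$. Since $x$ and $W$ have the same
endomorphisms, Lemma~\ref{autlem} shows that $x$ occurs exactly when $W$
is absolutely indecomposable, and that it then contributes
$(q-1)q^{\dim\End(W)-1}$. The number of $x$ with a given $W$ is the
number of tuples of linear surjections $\F_q^{g_{ij}}\to W_{ij}$, which
is the double product in Equation~\eqref{expansion}. Dividing by $q-1$
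proves that equation for every prime power $q$.

For polynomiality, use induction on $|\bm{k}|$ and put $\bm{g}=\bm{k}$ in
Equation~\eqref{expansion}. Only types $\bm{k}'\le\bm{k}$ contribute, and
$N_{\bm{k}}(q)$ is multiplied by a monic polynomial $B\in\Z[q]$. By
Theorem~\ref{kacthm} and induction, $BN_{\bm{k}}\in\Z[q]$. Write
$BN_{\bm{k}}=BQ+R$ with $Q,R\in\Z[q]$ and $\deg R<\deg B$. Then
$R(q)/B(q)=N_{\bm{k}}(q)-Q(q)$ is an integer at every prime power and
tends to $0$ as $q\to\infty$. So $R=0$ and $N_{\bm{k}}=Q$.
\end{proof}

Up to normalization, Equation~\eqref{expansion} is the Mahler-type
expansion of~\cite[Section 6]{HRV}. The gain is that its coefficients now
count something, which lets us evaluate them at $q=1$ directly.

\section{$N_{\bm{k}}(1)$ and Connected Graphs}
\label{graphsec}

A \emph{digraph of type $\bm{k}$} is a set of \emph{arcs} $(a,b)$
consisting of $k_{ij}$ elements of $V_i\times V_j$ for each $i\le j$.
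Thus loops and pairs of opposite arcs are allowed within each $V_i$. The
digraph is \emph{connected} if its arcs, with directions ignored, connect
all of $V$. Let $D_{\bm{k}}$ be the number of connected digraphs of type
$\bm{k}$.

Given a loopless digraph $\Delta$ and spaces $U_i\subseteq M_{ii}$ of
diagonal matrices, let $W(\Delta,U)$ be the system spanned by
$U_1,\dots,U_n$ and the $E_{ab}$ with $(a,b)\in\Delta$.

\begin{lem}
\label{connlem}
The system $W(\Delta,U)$ is absolutely indecomposable if and only if
$\Delta$ is connected.
\end{lem}

\begin{proof}
If $\Delta$ is disconnected, the diagonal matrix with entries $1$ on one
component and $0$ elsewhere is an endomorphism with two eigenvalues.

Suppose that $\Delta$ is connected, and let $f$ be an endomorphism over
$\overline{\F}_q$. We may assume $|V|>1$, so every vertex lies on an arc.
For an arc $(a,b)$, the equation $fE_{ab}=E_{ab}f$ says that
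$f_{aa}=f_{bb}$ and that column $a$ and row $b$ of $f$ vanish off the
diagonal. So all diagonal entries of $f$ have a common value $c$, and for
each $z\in V$ either column $z$ or row $z$ of $f-cI$ is zero. Therefore
$(f-cI)^2=0$, and $c$ is the only eigenvalue of $f$.
\end{proof}

\begin{prop}
\label{fixedprop}
For every $\bm{k}$ we have $N_{\bm{k}}(1)=D_{\bm{k}}$.
\end{prop}

\begin{proof}
Let $r$ be an odd prime and take $q=2^{r-1}$, so that
$q\equiv1\pmod r$. Let $X$ be the set of absolutely indecomposable
systems of type $\bm{k}$ over $\F_q$. The diagonal matrices $\tau$ over
$\F_q$ with $\tau^r=I$ form a group $T\cong(\Z/r\Z)^V$, which acts on $X$
by conjugation. Every orbit other than a fixed point has size divisible
by $r$. Since $N_{\bm{k}}\in\Z[q]$, we obtain
\[
N_{\bm{k}}(1)\equiv N_{\bm{k}}(q)\equiv|X|\equiv|X^T|\pmod r.
\]

Now $\tau E_{ab}\tau^{-1}=\tau_a\tau_b^{-1}E_{ab}$. As $r$ is odd, the
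characters $\tau\mapsto\tau_a\tau_b^{-1}$ with $a\ne b$ are nontrivial
and pairwise distinct. A subspace of $M_{ij}$ is $T$-stable exactly when
it is the sum of its intersections with the common eigenspaces of $T$.
So the systems fixed by $T$ are the $W(\Delta,U)$, each arising from a
unique pair $(\Delta,U)$.

By Lemma~\ref{connlem}, an element of $X^T$ is thus a connected loopless
digraph $\Delta$ together with spaces $U_i$ whose dimensions $d_i$ bring
the type up to $\bm{k}$. The number of choices for $U_i$ is
$\qbinom{\alpha_i}{d_i}\equiv\binom{\alpha_i}{d_i}\pmod r$, and
$\binom{\alpha_i}{d_i}$ is the number of ways to add $d_i$ loops to
$\Delta$ in $V_i$. Hence $N_{\bm{k}}(1)\equiv D_{\bm{k}}\pmod r$. This
holds for every odd prime $r$, so the two integers are equal.
\end{proof}

The formulas of~\cite{HRV} are written with undirected graphs. Let
$G^{\bm{\alpha}}_{\bm{p}}$ count the connected simple graphs on $V$ with
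$p_{ij}$ edges between $V_i$ and $V_j$ for all $i\le j$. Let $S_{\bm{k}}$
be the set of $\bm{p}\le\bm{k}$ with $p_{ij}=k_{ij}$ whenever $i<j$. With
the convention that a binomial coefficient with negative lower entry is
zero, we have
\begin{equation}
\label{undirected}
D_{\bm{k}}=\sum_{\bm{p}\in S_{\bm{k}}}
c^{\bm{\alpha}}_{\bm{k}\bm{p}}\,G^{\bm{\alpha}}_{\bm{p}},
\quad\text{where}\quad
c^{\bm{\alpha}}_{\bm{k}\bm{p}}:=\prod_{i=1}^n\,\sum_{h=0}^{p_{ii}}
\binom{p_{ii}}{h}2^{p_{ii}-h}\binom{\alpha_i}{k_{ii}-p_{ii}-h}.
\end{equation}
Indeed, to build a digraph of type $\bm{k}$ on a given underlying simple
graph, we replace some number $h$ of the $p_{ii}$ edges inside $V_i$ by
pairs of opposite arcs, orient the other $p_{ii}-h$, and place
$k_{ii}-p_{ii}-h$ loops in $V_i$. The directions of all remaining edges
are forced.

\section{The Derivatives of $A_\Gamma(\bm{\alpha},q)$ at $q=1$}
\label{derivativesec}

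Recall that the Stirling numbers of the second kind satisfy
\begin{equation}
\label{stirling}
(e^y-1)^k=\sum_{\ell\ge k}k!\,S(\ell,k)\,\frac{y^\ell}{\ell!},
\end{equation}
and put $S(\bm{\ell},\bm{k}):=\prod_{i\le j}S(\ell_{ij},k_{ij})$.

\begin{thm}[{Helleloid and Rodriguez-Villegas~\cite[Theorem 7.1]{HRV}}]
\label{mainthm}
For each $s\ge0$, the function
$\bm{g}\mapsto A_{\Gamma,s}(\bm{\alpha},1)$ is a polynomial of total
degree exactly $s+|\bm{\alpha}|-1$. Its homogeneous component of that
degree is
\[
A^*_{\Gamma,s}(\bm{\alpha},1)=\frac{1}{\bm{\alpha}!}
\sum_{|\bm{\ell}|=s+|\bm{\alpha}|-1}
\Biggl(\frac{s!}{\bm{\ell}!}\sum_{\bm{k}\le\bm{\ell}}
S(\bm{\ell},\bm{k})\,\bm{k}!\sum_{\bm{p}\in S_{\bm{k}}}
c^{\bm{\alpha}}_{\bm{k}\bm{p}}\,G^{\bm{\alpha}}_{\bm{p}}\Biggr)
\bm{g}^{\bm{\ell}}.
\]
\end{thm}

\begin{proof}
Put $q=1+t$ and $L(t):=t^{-1}\log(1+t)=1-t/2+\cdots$, so that
$q^{g_{ij}}=e^{tg_{ij}L(t)}$. With new variables $\bm{y}=(y_{ij})$,
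define
\[
\Phi(\bm{y},t):=\frac{1}{\gamma(1+t)}\sum_{\bm{k}}N_{\bm{k}}(1+t)
\prod_{i\le j}\prod_{h=0}^{k_{ij}-1}\left(e^{y_{ij}L(t)}-(1+t)^h\right).
\]
The sum is finite and $\gamma(1)=\bm{\alpha}!\ne0$, so $\Phi$ is a power
series in $\Q[[\bm{y},t]]$. It does not depend on $\bm{g}$. By
Proposition~\ref{spanprop} and Taylor's formula,
\[
\Phi(t\bm{g},t)=t^{|\bm{\alpha}|-1}A_\Gamma(\bm{\alpha},1+t)
=\sum_{s\ge0}\frac{A_{\Gamma,s}(\bm{\alpha},1)}{s!}\,
t^{s+|\bm{\alpha}|-1}.
\]
The substitution $\bm{y}=t\bm{g}$ sends $\bm{y}^{\bm{\ell}}t^d$ to
$\bm{g}^{\bm{\ell}}t^{|\bm{\ell}|+d}$. Hence
$A_{\Gamma,s}(\bm{\alpha},1)/s!$ is a polynomial in $\bm{g}$ of degree at
most $s+|\bm{\alpha}|-1$, and its component of that degree comes from the
monomials with $d=0$. It is therefore the component of the same degree in
\begin{equation}
\label{top}
\Phi(\bm{g},0)=\frac{1}{\bm{\alpha}!}\sum_{\bm{k}}D_{\bm{k}}
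\prod_{i\le j}(e^{g_{ij}}-1)^{k_{ij}},
\end{equation}
where we have used Proposition~\ref{fixedprop}. Expanding by
Equations~\eqref{stirling} and~\eqref{undirected} gives the stated
formula.

It remains to see that this component is nonzero. If $|\bm{\alpha}|=1$,
say $\alpha_i=1$, then $\Phi(\bm{g},0)=e^{g_{ii}}$ has terms of every
degree. Otherwise, a tree on $V$ provides a type $\bm{k}\ne\bm{0}$ with
$|\bm{k}|=|\bm{\alpha}|-1$ and $D_{\bm{k}}>0$. Its summand in
Equation~\eqref{top} has terms of every degree at least
$|\bm{\alpha}|-1$, and no summand has a negative coefficient.
\end{proof}

This also proves Equation~\eqref{master}, because $D_{\bm{k}}=0$ for
$|\bm{k}|<|\bm{\alpha}|-1$. When $s=0$, only connected digraphs with
$|\bm{\alpha}|-1$ arcs contribute. These are trees with a choice of
direction for each edge inside one of the $V_i$, and we
recover~\cite[Theorem 6.3]{HRV}:
\[
A^*_{\Gamma,0}(\bm{\alpha},1)=\frac{1}{\bm{\alpha}!}
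\sum_{|\bm{k}|=|\bm{\alpha}|-1}2^{k_{11}+\cdots+k_{nn}}\,
G^{\bm{\alpha}}_{\bm{k}}\,\bm{g}^{\bm{k}}.
\]

Finally, return to the quiver $S_g$ and put $\ell=s+\alpha-1$. The
leading coefficient of $A_{S_g,s}(\alpha,1)$ is
\[
\frac{s!}{\alpha!\,\ell!}\sum_k k!\,S(\ell,k)\,D_k,
\]
and the sum counts the sequences of $\ell$ arcs, with repetition allowed,
that connect $\alpha$ labeled vertices. For $s=0$, Cayley's formula turns
this coefficient into $2^{\alpha-1}\alpha^{\alpha-2}/\alpha!$. For
$\alpha=2$, the example of Section~\ref{introsec}, it equals
$(4^{s+1}-2^{s+1})/(2s+2)$.

\end{document}
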